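\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\HP}{\mathbb{HP}(2)}
\newcommand{\CP}{\mathbb{CP}(2)}
\newcommand{\Gr}{\mathrm{Gr}_2(\mathbb C^4)}
\newcommand{\Ex}{\mathrm G_2/\mathrm{SO}(4)}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Harmonic quaternionic structures on the Wolf spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

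\begin{abstract}
We show that the quaternion-K\"ahler $4$-form of every $8$-dimensional Wolf space deforms, within its cohomology class, to closed $\Sp(2)\Sp(1)$-structures whose metrics have positive Ricci curvature and are not Einstein. We also prove that no other closed $8$-manifold carries an $\SU(3)$-invariant closed structure, and decide on which Wolf spaces an invariant one can fail to be parallel.
\end{abstract}

\maketitle

\section{Introduction}

Among the geometries in Berger's classification, quaternion-K\"ahler geometry of positive scalar curvature is especially rigid. In dimension eight the only complete examples are the Wolf spaces $\HP$, $\Gr$ and $\Ex$ \cite{PS}. In this dimension, however, the holonomy condition has a natural relaxation.

An $\Sp(2)\Sp(1)$-structure is a $4$-form modelled at each point on
\[
\Omega=\tfrac12(\omega_1^2+\omega_2^2+\omega_3^2),
\]
where $\omega_1,\omega_2,\omega_3$ are the K\"ahler forms of $\mathbb H^2$. It determines a metric and an orientation, for which it is self-dual. The structure is quaternion-K\"ahler if $\nabla\Omega=0$. It is called \emph{harmonic} if $d\Omega=0$, and \emph{positive} if its scalar curvature is positive.

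In higher dimensions closed implies parallel, by a theorem of Swann \cite{Sw}. In dimension eight Bryant found that there are many local solutions (see \cite[\S1]{CMS}), and compact non-parallel examples with infinite fundamental group were constructed by Salamon \cite{Sa}, Giovannini \cite{Gi} and Conti and Madsen \cite{CM}. Conti, Madsen and Salamon \cite{CMS} then proved that $\Ex$ carries $\SU(3)$-invariant positive harmonic structures that are not Einstein and are cohomologous to Wolf's form. On $\HP$ and $\Gr$ their perturbations only reproduce the symmetric metric. Recently Fowdar \cite{Fo} showed that a compact harmonic structure that is Einstein with non-negative scalar curvature is parallel.

One is led to ask which Wolf spaces have non-parallel positive harmonic structures. We show that all three do, in families of arbitrarily large dimension and in every cohomology class near that of Wolf's form (Corollary~\ref{cor:wolf}). This is a case of Theorem~\ref{thm:main}, which applies to any harmonic structure on a closed manifold.

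We then determine how far the result of \cite{CMS} extends when the symmetry is kept (Theorem~\ref{thm:su3}). The Wolf spaces are the only closed manifolds with an $\SU(3)$-invariant harmonic structure. On $\HP$ every such structure is parallel. On $\Gr$ there are non-parallel positive ones, but a sharp inequality between periods keeps them out of the class of Wolf's form.

\section{Hyperbolic perturbations}

Choose a unitary coframe $z_0,\dots,z_3$ on $\mathbb R^8$ such that, with $\kappa_j=\frac i2z_j\wedge\bar z_j$,
\[
\omega_1=-\kappa_0-\kappa_1+\kappa_2+\kappa_3,\qquad \omega_2+i\omega_3=\bar z_{01}+z_{23}.
\]
Multiple indices denote wedge products. Then
\begin{equation}\label{eq:model}
\Omega=3\kappa_{01}+3\kappa_{23}-(\kappa_0+\kappa_1)\wedge(\kappa_2+\kappa_3)+\re z_{0123}.
\end{equation}
We call a coframe \emph{adapted} if \eqref{eq:model} holds. It remains so after conjugating all the $z_j$, after a double transposition of the indices, and after replacing $(z_2,z_3)$ by $(z_3,-z_2)$. A maximal torus of $\Sp(2)\Sp(1)$ is given by
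\begin{equation}\label{eq:torus}
z_j\mapsto e^{i\theta_j}z_j,\qquad \theta_0+\theta_1+\theta_2+\theta_3=0.
\end{equation}

In place of the nilpotent endomorphisms of \cite{CMS} we use a hyperbolic rotation.

\begin{lemma}\label{lem:boost}
Let $s\in\mathbb R$ and $c=\sqrt{1+s^2}$. Replacing $z_1,z_2$ by $cz_1+\sqrt3sz_2$, $\frac s{\sqrt3}z_1+cz_2$ transforms $\Omega$ into $\Omega+cs\,\delta+s^2\varepsilon$, where
\[
\delta=\tfrac{4i}{\sqrt3}\,\kappa_0\wedge(z_1\wedge\bar z_2+z_2\wedge\bar z_1),\qquad
\varepsilon=\tfrac83(\kappa_{01}+3\kappa_{02}).
\]
The derivative of the metric at $s=0$ is $B=\frac8{\sqrt3}\re(z_1\bar z_2)$.
\end{lemma}

\begin{proof}
Write
\begin{equation}\label{eq:model2}
\Omega=\kappa_0\wedge(3\kappa_1-\kappa_2-\kappa_3)+\kappa_3\wedge(3\kappa_2-\kappa_1)-\kappa_{12}+\re z_{0123}.
\end{equation}
The substitution preserves $z_{12}$, $\kappa_{12}$ and $3\kappa_2-\kappa_1$. It remains to expand $3\kappa_1-\kappa_2$ and $|z_1|^2+|z_2|^2$.
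\end{proof}

Note that $\delta$ is divisible by $\re z_0$, while $B$ is trace-free and annihilates the vector dual to $\re z_0$.

The self-dual $4$-forms split into irreducible modules, indexed by dimension, as
\[
\Lambda^4_+=\mathbb R\Omega\oplus V_5\oplus V_{14}\oplus V_{15}
\]
(see \cite{Sw}). Here $V_5$ consists of the trace-free quadratic expressions in the $\omega_j$, the subspace fixed by $\Sp(1)$ is $\mathbb R\Omega\oplus V_{14}$, and $V_{15}=\mathfrak{so}(8)\cdot\Omega$. The trace-free symmetric matrices send $\Omega$ injectively into $\Lambda^4_-$, hence onto it, since both spaces have dimension $35$. So the normal space at $\Omega$ to its $\mathrm{GL}(8,\mathbb R)$-orbit is
\[
V=V_5\oplus V_{14}\subset\Lambda^4_+.
\]
Let $\pi$ be the orthogonal projection onto $V$. Writing the orbit locally as a graph, we obtain a smooth equivariant $V$-valued map $Q(\phi)=Q_2(\phi)+O(|\phi|^3)$, with $Q_2$ quadratic, such that $\Omega+\phi$ lies in the orbit whenever $\phi$ is small and
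\begin{equation}\label{eq:graph}
\pi\phi=Q(\phi).
\end{equation}
Lemma~\ref{lem:boost} gives $\pi\delta=0$ and $Q_2(\delta)=\pi\varepsilon$.

\begin{lemma}\label{lem:sign}
If $0\ne\psi\in V$, then $\langle\psi,\varepsilon\rangle<0$ for some adapted coframe.
\end{lemma}

\begin{proof}
The $2$-form $\omega=\kappa_0-\kappa_1+\kappa_2-\kappa_3$ is fixed by $\Sp(1)$ and has self-dual square. The inner products of $\kappa_{01}+3\kappa_{02}$ with $\Omega$, $\frac12\omega_1^2$ and $\frac12\omega^2$ are $0$, $-2$ and $2$. Hence $\pi\varepsilon$ has non-zero components in both $V_5$ and $V_{14}$, and its orbit spans $V$. The function $g\mapsto\langle\psi,g\varepsilon\rangle$ on $\Sp(2)\Sp(1)$ is therefore not identically zero, and its mean is zero.
\end{proof}

\section{New harmonic structures}

In this section $\Omega$ is any harmonic structure on a closed connected $8$-manifold $M$, and $V$ also denotes the associated vector bundle.

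\subsection{Solving the non-linear equation}

The first step is an argument of Kuranishi type. It exploits self-duality much as the deformation theory of $\mathrm{Spin}(7)$-structures does \cite{Jo}.

If $\nu$ is self-dual, the self-dual part of $dd^*\nu$ is $\frac12\Delta\nu$. So $L=\pi dd^*$ is a self-adjoint elliptic operator on sections of $V$. Its kernel $\cK$ consists of the harmonic forms that are sections of $V$. Let $P$ be the $L^2$-projection onto $\cK$, let $L^{-1}$ be the Green operator, and put $R=P+dd^*L^{-1}$. This operator is bounded on H\"older and Sobolev spaces, and
\begin{equation}\label{eq:R}
\pi R\nu=\nu,\qquad dR\nu=0,\qquad [R\nu]=[P\nu].
\end{equation}

\begin{proposition}\label{prop:chart}
Fix $l\geqslant2$, and let $Z$ be the Banach space of closed $4$-forms $\zeta$ of class $C^{l,1/2}$ with $\pi\zeta=0$. For small $\zeta\in Z$ the equation $\phi=\zeta+RQ(\phi)$ has a unique small solution $\phi(\zeta)$, which depends smoothly on $\zeta$. The form $\Omega+\phi(\zeta)$ is a harmonic structure, and
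\[
[\phi(\zeta)]=[\zeta]+[\Gamma(\zeta)],\qquad\text{where }\ \Gamma(\zeta)=PQ(\phi(\zeta))\in\cK.
\]
It is smooth if $\zeta$ is, and it is preserved by all automorphisms of $\Omega$ that preserve $\zeta$.
\end{proposition}

\begin{proof}
Since $Q$ vanishes to second order, the implicit function theorem provides $\phi$, and uniqueness gives the invariance. By \eqref{eq:R}, $\phi$ is closed, satisfies \eqref{eq:graph} and has the stated class. The form $\psi=\Gamma(\zeta)$ is smooth, and $\nu=L^{-1}Q(\phi)$ is a $C^{l+2,1/2}$ solution of
\[
L\nu+\psi=Q(\zeta+\psi+dd^*\nu).
\]
This system is elliptic because $\phi$ is small. If $\zeta$ is smooth, then so is $\nu$ by elliptic regularity, and hence so is $\phi$.
\end{proof}

\subsection{Oscillating perturbations}

We must now find elements of $Z$ that change the geometry, and control $\Gamma$. Both are done with rapid oscillations, using the average of the quadratic term as in Nash's work \cite{Na}.

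\begin{theorem}\label{thm:main}
Let $\Omega$ be a harmonic structure on a closed connected $8$-manifold $M$, let $\cU$ be a $C^\infty$-neighbourhood of $\Omega$, and let $k\geqslant1$. Every class in $H^4(M,\mathbb R)$ sufficiently close to $[\Omega]$ contains a $k$-parameter family of harmonic structures in $\cU$ whose metrics are non-Einstein and pairwise non-isometric.
\end{theorem}

\begin{proof}
\emph{Choice of coframes.} An adapted coframe at a point $o\in M$ defines an element $e\in\cK$ by $(e,\psi)_{L^2}=\langle\varepsilon,\psi(o)\rangle$. By Lemma~\ref{lem:sign}, no non-zero linear form on $\cK$ is non-negative on all these elements. So $0$ is interior to the convex hull of finitely many of them, say $e_1,\dots,e_n$. This property survives adding elements and moving them slightly. We may thus assume that $n\geqslant\dim\cK+k$ and that the $n$ base points are distinct.

Near the $a$th point choose a function $h_a$ with $|dh_a|=1$ whose differential at that point is $\re z_0$. As $\Sp(2)\Sp(1)$ is transitive on $S^7$, the coframe extends to a local adapted coframe with $\re z_0=dh_a$. Lemma~\ref{lem:boost} gives local tensors $\delta_a=dh_a\wedge\gamma_a$, $\varepsilon_a$ and $B_a$. Take cut-off functions $\chi_a$ with small disjoint supports and $\int\chi_a^2=2$, and replace $e_a$ by the nearby element $\frac12P(\chi_a^2\varepsilon_a)$. Then the $e_a$ span $\cK$, and
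\begin{equation}\label{eq:balance}
\textstyle\sum_a(x^0_a)^2e_a=0
\end{equation}
for some $x^0\in\mathbb R^n$ with no zero coordinate.

\emph{The oscillations.} For large $N$ and $a=1,\dots,n$, put
\[
\zeta_a=(1-R\pi)\,d\Bigl(\frac{\chi_a\sin(aNh_a)}{aN}\,\gamma_a\Bigr).
\]
By \eqref{eq:R} these are smooth exact forms in $Z$. Since $\pi\delta_a=0$,
\begin{equation}\label{eq:wave}
\|\zeta_a-\chi_a\cos(aNh_a)\delta_a\|_{H^j}=O(N^{j-1}),\qquad \|\zeta_a\|_{C^{l,1/2}}=O(N^{l+1}).
\end{equation}
The $L^2$-product of $\zeta_a$ with a fixed smooth form decays faster than any power of $N$. Indeed, the adjoint of $(1-R\pi)d$ preserves smoothness, and $dh_a\neq0$ allows repeated integration by parts.

\emph{Expansions.} Take $l\geqslant n+1$ so large that $\cU$ contains all smooth structures $C^{l,1/2}$-close to $\Omega$. For $0\leqslant j<n$ define
\[
I_j(\zeta)=\int_M|\nabla^j\Ric_0|^2,
\]
computed for the metric of $\Omega+\phi(\zeta)$, with $\Ric_0$ the trace-free Ricci tensor. These isometry invariants, like $\Gamma$, are smooth functions near $0\in Z$. Set $\zeta(x)=N^{-m}\sum x_a\zeta_a$ with $m=3l+4$. We claim that as $N\to\infty$,
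\begin{align}
N^{2m}\,\Gamma(\zeta(x))&\longrightarrow\textstyle\sum_a x_a^2e_a,\label{eq:lim1}\\
N^{2m-2j-4}\bigl(I_j(\zeta(x))-I_j(0)\bigr)&\longrightarrow\tfrac14|B|^2\textstyle\sum_a a^{2j+4}x_a^2,\label{eq:lim2}
\end{align}
in $C^1$ on bounded subsets of $\mathbb R^n$.

Expand to second order in $\zeta$. By \eqref{eq:wave}, the remainders and their $x$-derivatives are $O(N^{3(l+1-m)})=O(N^{-2m-1})$. The expansion of $\Gamma$ is $PQ_2(\zeta)$. So \eqref{eq:lim1} follows from \eqref{eq:wave}, the identity $Q_2(\delta_a)=\pi\varepsilon_a$, and the weak convergence of $\cos^2(aNh_a)$ to $\frac12$.

The linear term of $I_j$ is the product with a fixed smooth form, and is negligible. The same product applied to $RQ_2(\zeta)$ is $O(\|\zeta\|_{L^2}^2)$, and is also negligible. The rest of the quadratic term is the integral of a bilinear expression in the derivatives of $\zeta$, of total order at most $2j+4$. Only the part of top order contributes to the limit, and it is the squared norm of the principal part of the linearisation of $\nabla^j\Ric_0$. Now $B_a$ is trace-free and $B_a(\nabla h_a,\cdot)=0$. So the variation $\chi_a\cos(aNh_a)B_a$ of the metric changes $\Ric_0$, to leading order, by $\frac12(aN)^2\chi_a\cos(aNh_a)B_a$. This gives \eqref{eq:lim2}.

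\emph{Conclusion.} The limit in \eqref{eq:lim1} vanishes at $x^0$ by \eqref{eq:balance}, and is a submersion there. The Jacobian of the $n$ limits in \eqref{eq:lim2} is invertible at $x^0$, by Vandermonde's determinant. Hence we can fix a small ball about $x^0$ and a large $N$ such that, on this ball:
\begin{itemize}
\item $\Omega+\phi(\zeta(x))$ lies in $\cU$;
\item $(I_0,\dots,I_{n-1})$ is an embedding, and $I_0>0$;
\item $\Gamma$ is a submersion taking the value $0$.
\end{itemize}
The zero set of $\Gamma$ has dimension at least $k$, and provides the required family in the class $[\Omega]$.

Finally, add $(1-R\pi)\vartheta\in Z$ to $\zeta(x)$, where $\vartheta$ is a small harmonic form orthogonal to $\cK$. The three properties persist, and $\Gamma$ takes all values in a fixed neighbourhood of $0$. The class of the structure becomes $[\Omega]+[\vartheta]+[\Gamma]$, so the level sets of $\Gamma$ account for all classes near $[\Omega]$.
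\end{proof}

Positivity of the Ricci or sectional curvature is an open condition, so we obtain:

\begin{corollary}\label{cor:wolf}
Each of $\HP$, $\Gr$ and $\Ex$ carries families, of arbitrarily large dimension, of pairwise non-isometric non-Einstein harmonic structures with positive Ricci curvature. They exist in the class of Wolf's form, and families of any given dimension exist in all nearby classes. On $\HP$ they can be chosen with positive sectional curvature.
\end{corollary}

\begin{remark}
On $\HP$ this gives non-parallel structures with any pinching constant less than $\frac14$, which is optimal. Indeed, the universal cover of a closed $\frac14$-pinched harmonic manifold has $b_4\neq0$. It is then symmetric by Berger's rigidity theorem \cite{Be}, so its harmonic forms are parallel.
\end{remark}

\section{$\SU(3)$-actions}

Suppose from now on that $G=\SU(3)$ acts non-trivially on a closed connected $8$-manifold $M$, preserving a harmonic structure $\Omega$. Note that $b_4(M)>0$, since $\int\Omega^2>0$. Let $H$ be the principal stabiliser, $T$ the diagonal torus, and $U_j\cong\U(2)$ the stabiliser of the $j$th coordinate axis. Up to conjugacy, the proper closed connected subgroups of $G$ of dimension at least two are $T$, $\SU(2)$, $\SO(3)$ and $\U(2)$.

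In terms of the Maurer--Cartan matrix $\theta=g^{-1}dg$, put
\begin{gather*}
w_1=\theta_{23},\quad w_2=\theta_{31},\quad w_3=\theta_{12},\quad i\eta=\theta_{33},\\
v_j=\tfrac i2w_j\wedge\bar w_j,\qquad \Psi=\Psi_++i\Psi_-=w_{123},\qquad \Theta=w_1\wedge\bar w_2.
\end{gather*}
The equation $d\theta=-\theta\wedge\theta$ gives
\begin{equation}\label{eq:str}
\begin{gathered}
dv_j=\Psi_-,\qquad d\Psi_+=4(v_{23}+v_{31}+v_{12}),\\
d\eta=2(v_1-v_2),\qquad d\Theta=3i\,\eta\wedge\Theta.
\end{gathered}
\end{equation}

\begin{proposition}
The action has cohomogeneity one.
\end{proposition}

\begin{proof}
We must show that the identity component $H^0$ is a circle. There are no fixed points, since $\mathfrak{su}(3)$ does not embed in $\mathfrak{sp}(2)\oplus\mathfrak{sp}(1)$. The group $H$ is not finite, since $b_4(G)=0$. By \eqref{eq:torus}, the four weights of a torus at a fixed point sum to zero for some choice of signs. This excludes $H^0=\SO(3)$, with weights $2,1,0,0$. It also excludes $H^0=\U(2)$, whose weights are two independent roots and $0,0$.

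Suppose $H^0=T$. Let $\Sigma$ be the component of its fixed set through a principal point, a closed surface. The pull-back of $\Omega$ to $G/T\times\Sigma$ has the form
\[
f_1v_{23}+f_2v_{31}+f_3v_{12}+\alpha_+\wedge\Psi_++\alpha_-\wedge\Psi_-+\textstyle\sum_j\sigma_j\wedge v_j,
\]
where the coefficients are forms on $\Sigma$. Closedness gives $df_j=4\alpha_+$ for each $j$. At a point of $\Sigma$ whose stabiliser has identity component $T$, the map to $M$ is a local diffeomorphism. There we can take an adapted coframe of weight vectors, with $z_0$ of weight zero and $z_{123}$ a multiple of $\Psi$, so $\alpha_+\ne0$. The extrema of $f_1$ therefore occur at points with stabiliser some $U_j$, and at such points two of $f_1,f_2,f_3$ vanish. Thus one $f_j$ vanishes at both a maximum and a minimum of $f_1$. As $f_j-f_1$ is constant, $f_1$ is constant, a contradiction.

Suppose $H^0=\SU(2)\subset U_3$, and define $\Sigma$ in the same way. It is now a closed $4$-manifold. An $\SU(2)$ in $\Sp(2)\Sp(1)$ that projects non-trivially to the second factor fixes at most a $2$-plane. So $H^0$ acts through $\Sp(2)$, and $T\Sigma$ is a quaternionic line. The pull-back of $\Omega$ to $S^5\times\Sigma$ is
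\[
\re\bigl(\Theta\wedge(\sigma+\eta\wedge\rho)\bigr)+\Omega',
\]
where $\sigma,\rho$ are complex forms on $\Sigma$, and $\Omega'$ is generated by $\eta$, $d\eta$ and forms on $\Sigma$. Split $\omega_j=\omega_j'+\omega_j''$ into parts tangent and normal to $\Sigma$. The mixed part of $\Omega$ is $\sum\omega_j'\wedge\omega_j''$, so $\sigma$ is everywhere a non-zero combination of the $\omega_j'$. Hence $\sigma\wedge\bar\sigma$ is a volume form on $\Sigma$. But $d\Omega=0$ gives $3i\sigma=d\rho$, contradicting Stokes' theorem.
\end{proof}

Cohomogeneity one $\SU(3)$-manifolds of dimension eight were studied by Gambioli \cite{Ga}, and there are infinitely many. Very few are compatible with $\Omega$.

\begin{proposition}\label{prop:diag}
The universal cover of $M$ is equivariantly diffeomorphic to $\HP$, $\Gr$ or $\Ex$. Its principal stabiliser is $\{\diag(z,z^{-1},1)\}$, and its singular stabilisers are respectively
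\[
(U_2,\SU(2)),\qquad (U_2,U_1),\qquad (U_2,\SO(3)).
\]
\end{proposition}

\begin{proof}
An orbit whose stabiliser has rank one has $b_3=b_4=0$. Since $b_4(M)>0$, the Wang and Mayer--Vietoris sequences show that $M/G$ is an interval, and that one of the two non-principal stabilisers $K_\pm$ has rank two. By van Kampen's theorem $\pi_1(M)$ is finite, so we may assume $M$ simply-connected. Then $K_\pm/H$ are spheres of positive dimension. The groups $H\subset K_\pm$ determine $M$, and conjugating one of $K_\pm$ by the identity component of the normaliser of $H$ does not change it \cite[\S1]{GWZ}.

A closed manifold with an $\Sp(2)\Sp(1)$-structure is spin and, suitably oriented, satisfies $8\chi=4p_2-p_1^2$ \cite{CV}. Equivalently, $\chi=3\sign-48\hat A$. The $\hat A$-genus of a spin manifold with a non-trivial circle action vanishes \cite{AH}, so $\chi(M)=3\sign(M)$. It follows that
\begin{equation}\label{eq:nofib}
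M\text{ does not fibre over }\CP\text{ with a fibre }\Sigma\text{ having }b_1(\Sigma)=0.
\end{equation}
Otherwise $\chi(M)=3(2+b_2(\Sigma))$, whereas $|\sign M|=|\sign\Sigma|\leqslant b_2(\Sigma)$.

Suppose $K_-/H$ is a circle, so that we may take $K_-^0=T$. By \eqref{eq:torus} the weight of $T$ on the normal plane is a non-zero signed sum of the three positive roots, hence twice a root. Its kernel is $H\cap T$. So $H$ is disconnected, and $H^0$ is the centre of some $U_j$. This circle lies in no $\SU(2)$ or $\SO(3)$. Nor can $K_+^0$ be a copy of $\U(2)$: that group is its own normaliser, and $\U(2)/H=S^3$ would make $H$ connected. Thus $K_+^0$ is also a torus, and both groups $K_\pm=K_\pm^0H$ lie in the normaliser $U_j$ of $H^0$. Then $M$ fibres over $G/U_j$. The fibre has finite fundamental group because $U_j/H$ does, contradicting \eqref{eq:nofib}.

Both singular orbits therefore have codimension at least three, so $H$ and $K_\pm$ are connected. One of them, say $K_-$, is the stabiliser of an eigenline of $H$ in $\mathbb C^3$. If $H$ has weight $k$ on this line, then $\pi_1(K_-/H)=\mathbb Z/k$, so $k=\pm1$.

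Suppose $K_+$ is of the same kind. If the two weights agree, we can arrange $K_+=K_-$, and $M$ is an $S^4$-bundle over $\CP$, against \eqref{eq:nofib}. So the weights of $H$ are $1,-1,0$, and we have the second case. If instead $K_+$ is $\SU(2)$ or $\SO(3)$, the weights are again $1,-1,0$. Then $K_+$ is unique up to conjugation by $T$, and its Weyl group exchanges $U_1$ and $U_2$. This leaves three manifolds, and the Wolf spaces realise them \cite{Ga,CMS}.
\end{proof}

\section{Invariant harmonic structures}

Let $M$ be one of the three manifolds just found, and let $t$ be arc length on a geodesic normal to the orbits. The principal set is the product of an interval with $G/H$. The circle $H$ fixes $dt$ and $\eta$, and, suitably oriented, acts with weight $-1$ on $W=\langle w_1,w_2\rangle_{\mathbb C}$ and with weight $2$ on $w_3$.

By \eqref{eq:torus} there is an adapted coframe with $z_0=dt+if\eta$ and $z_{123}=F\Psi$, where $fF\ne0$, of one of two types:
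\[
\text{\emph{even}: }\ z_1\in\mathbb Cw_3,\ \ z_2,z_3\in W;\qquad
\text{\emph{odd}: }\ z_3\in\mathbb Cw_3,\ \ z_1,z_2\in W.
\]
The weight of $H$ on the span of the $\omega_j$ is $2$ in the even case and $1$ in the odd case. It is constant along the closed geodesic segment. Evaluating it at the orbit with stabiliser $\SU(2)$ or $\SO(3)$ shows that $\Omega$ is even on $\HP$ and odd on $\Ex$.

Write $\Omega=dt\wedge\alpha+\beta$. By \eqref{eq:model2},
\begin{align*}
\alpha&=\re(F\Psi)+f\eta\wedge(3\kappa_1-\kappa_2-\kappa_3),\\
\beta&=\kappa_3\wedge(3\kappa_2-\kappa_1)-\kappa_{12}-f\eta\wedge\im(F\Psi).
\end{align*}
Closedness means that $d\beta=0$ and $\partial_t\beta=d\alpha$ on each orbit. By \eqref{eq:str}, the first condition says that $F$ is real and that $\beta$ has no term in $v_3\wedge\Theta$. For the second we use
\begin{equation}\label{eq:str2}
d(\eta\wedge v_j)=2(v_1-v_2)\wedge v_j-\eta\wedge\Psi_-,\qquad d(\eta\wedge\Theta)=0.
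\end{equation}

The metric is $dt^2+f^2\eta^2+h+x|w_3|^2$, where $h$ is a Hermitian form in $w_1,w_2$. Put
\[
r=\det h,\qquad b=fF,\qquad y=b/r,
\]
so that $F^2=xr$ and $y^2=f^2x/r$. A prime will denote $d/d\tau$, where $d\tau=F\,dt$.

\begin{lemma}
In the even case $h=x_1|w_1|^2+x_2|w_2|^2$, and $p=xx_2$, $q=xx_1$ satisfy
\begin{equation}\label{eq:even}
\begin{gathered}
p'=-4+6y,\qquad q'=-4-6y,\\
3r'=4+2b\Bigl(\frac1p-\frac1q\Bigr),\qquad b'=3y-b\Bigl(\frac1p+\frac1q\Bigr).
\end{gathered}
\end{equation}
In the odd case, after possibly exchanging the first two axes,
\[
\beta=pv_{23}-qv_{31}-rv_{12}-b\,\eta\wedge\Psi_-
\]
with $p,q>0$. There is a function $u\geqslant0$, vanishing exactly where $h$ is diagonal, such that with $X=(9+8u)/p$ and $Y=(1-8u)/q$,
\begin{equation}\label{eq:odd}
\begin{gathered}
p'=4+2y,\qquad q'=-4+2y,\\
r'=-4+2b(X+Y),\qquad b'=b(X-Y)-y.
\end{gathered}
\end{equation}
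\end{lemma}

\begin{proof}
In the even case $\kappa_1=xv_3$, and $d\beta=0$ forces $\kappa_2+\kappa_3=x_1v_1+x_2v_2$. Thus
\begin{align*}
\alpha&=F\Psi_++f\eta\wedge(3xv_3-x_1v_1-x_2v_2),\\
\beta&=3rv_{12}-pv_{23}-qv_{31}-b\,\eta\wedge\Psi_-.
\end{align*}

In the odd case $\kappa_3=xv_3$, and the indefinite form $3\kappa_2-\kappa_1$ must be diagonal. Write it as $3(x_2v_2-x_1v_1)$, with $x_1x_2>0$. The exchange of axes sends $(v_1,v_2,v_3)$ to $-(v_2,v_1,v_3)$, and allows us to assume $x_j>0$. The description of $\U(1,1)$ shows that, up to phases,
\begin{equation}\label{eq:s}
z_1=\sqrt3\,(c\sqrt{x_1}\,w_1+s\sqrt{x_2}\,w_2),\qquad z_2=\bar s\sqrt{x_1}\,w_1+c\sqrt{x_2}\,w_2,
\end{equation}
where $s\in\mathbb C$ and $c=\sqrt{1+|s|^2}$. Put $u=|s|^2$. Then $p=3xx_2$, $q=3xx_1$ and $r=3x_1x_2$. Modulo the closed forms $\eta\wedge\Theta$ and $\eta\wedge\bar\Theta$,
\[
\alpha=F\Psi_++f\eta\wedge\bigl((9+8u)x_1v_1-(1-8u)x_2v_2-xv_3\bigr).
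\]

In both cases $fx/F=y$, $fx_1/F=b/p$ and $fx_2/F=b/q$. The equations are the four components of $\beta'=d\alpha/F$, computed from \eqref{eq:str} and \eqref{eq:str2}.
\end{proof}

\begin{remark}
The two types are not distinguished in \cite{CMS}. The count of free functions in \cite[\S5]{CMS} applies to the odd type, where $s(t)$ is arbitrary. The system \eqref{eq:even} contains no free function.
\end{remark}

\begin{lemma}\label{lem:end}
In the even case, $y\to1$ and $x/x_1\to1$ at an orbit $G/U_2$, and $\tau$ increases away from it. At an orbit $G/U_1$ one has $y\to-1$. Consequently $\Omega$ is odd on $\Gr$.
\end{lemma}

\begin{proof}
Measure $t$ from $G/U_2$. The metric of this orbit is $x_0(|w_1|^2+|w_3|^2)$ for some $x_0>0$, and that of the unit normal sphere $U_2/H$ is $|w_2|^2+\eta^2$. So $x,x_1\to x_0$, while $x_2\sim t^2$ and $f^2\sim t^2$. Hence $y^2\to1$, $p\sim x_0t^2$ and $|\tau-\tau(0)|\sim x_0t^2/2$. The limit of $p'=-4+6y$ must then have absolute value $2$, which forces $y\to1$ and $p'\to2$. At $G/U_1$ the same argument applies to $q$. The last statement holds because $y$ never vanishes.
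\end{proof}

\subsection{Quaternionic projective plane}

\begin{proposition}\label{prop:hp}
Every invariant harmonic structure on $\HP$ is parallel.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:end}, $y>0$ and $\tau$ increases from $\CP$ to $S^5$. Put $S=p+q$ and $D=q-p$, so that $S'=-8$ and $D'=-12y$. At $S^5$ we have $x\to0$, while $x_1,x_2,f$ have non-zero limits. There $S,D\to0$ and $y^2/S$ has a positive limit. From $dD/dS=\frac32y$ we conclude that $D>0$ throughout, and that $D\sim yS$ at $S^5$.

Set $m=D/S\in(0,1)$ and $n=pq/(rS)=x/(x_1+x_2)$, and let a dot denote $(3pq/S)\,d/d\tau$. Using $4pq=(1-m^2)S^2$, we obtain from \eqref{eq:even}
\begin{gather*}
\dot m=(1-m^2)(6m-9y),\qquad \dot y=y(5n-3-2my),\\
\dot n=n(16my-4n-6-6m^2).
\end{gather*}
Define $\xi_1=y/m-1$ and $\xi_2=n/m^2-1$. Both tend to $0$ at $\CP$, where $m\to1$. At $S^5$ we have $m\to0$ and $\xi_1\to0$. The equations become
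\begin{align*}
\dot\xi_1&=(1+\xi_1)\bigl((9-11m^2)\xi_1+5m^2\xi_2\bigr),\\
\dot\xi_2&=(1+\xi_2)\bigl((18-2m^2)\xi_1-4m^2\xi_2\bigr).
\end{align*}
We regard them as a linear system $\dot\xi=A(\tau)\xi$ with positive off-diagonal entries.

Suppose $\xi\not\equiv0$, so that $\xi$ never vanishes. Near $\CP$,
\[
(\xi_1\xi_2)^{\displaystyle\cdot}=16\xi_1^2-6\xi_1\xi_2+5\xi_2^2+o(|\xi|^2)>0,
\]
and hence $\xi_1\xi_2>0$ there. This inequality persists, because the derivative of $\xi_1\xi_2$ is positive at any of its zeros. But then $|\xi_1|$ increases once $11m^2<9$, which contradicts $\xi_1\to0$ at $S^5$.

So $y=m$ and $n=m^2$. Rescale so that $S=1$ at $\CP$. Then $dD/dS=3D/2S$ gives $S=m^2$, and we find
\[
x=m^2,\quad x_1=\tfrac12(1+m),\quad x_2=\tfrac12(1-m),\quad f^2=\tfrac14(1-m^2),\quad m=\cos2t.
\]
The metric is thus unique up to scale, so it is Wolf's. Harmonic forms on a compact symmetric space are parallel.
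\end{proof}

\subsection{Complex Grassmannian}

Here both singular orbits are copies of $\CP$. We call the absolute values of the integrals of $\Omega$ over them its \emph{periods}.

\begin{proposition}\label{prop:gr}
For an invariant harmonic structure on $\Gr$, the larger period is non-zero and at least three times the smaller. Equality holds if and only if the metric is symmetric, in which case $\Omega$ is parallel.
\end{proposition}

\begin{proof}
The structure is odd. At each end $\beta$ tends to the pull-back of a form on the singular orbit. So $(p,q,r,b)$ tends to $(0,q_0,0,0)$ at $G/U_2$ and to $(p_1,0,0,0)$ at $G/U_1$, where $q_0,p_1\geqslant0$ are the periods up to a common factor. Since $(p-q)'=8$, the parameter $\tau$ increases from $G/U_2$ to $G/U_1$. From \eqref{eq:odd},
\[
(p+2b+r)'=4bX,\qquad (q+2b-r)'=-4bY.
\]
The function $p+2b+r$ runs from $0$ to $p_1\geqslant0$, while $X>0$ and $b$ has constant sign. Hence $b>0$ and $p_1>0$. Now put
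\[
\Phi=p(2b+r)+9q(2b-r)+\tfrac12(p^2+9q^2).
\]
Then
\begin{align*}
\Phi'&=4b(9+8u)-36b(1-8u)+r(2y+4)(2y+1)+9r(2y-4)(2y-1)\\
&=320\,bu+40\,r(y-1)^2.
\end{align*}
Integration gives
\begin{equation}\label{eq:periods}
p_1^2-9q_0^2=80\int\bigl(8bu+r(y-1)^2\bigr)\,d\tau\geqslant0.
\end{equation}

Equality means that $u=0$ and $y=1$. In that case $p+3q$ is constant, and we rescale to make it $3$. The relation $b'=r'$ gives $r=pq/3$. It follows that $x=1$ and $p=3\sin^2t$, and that the metric is
\[
dt^2+\sin^2t\cos^2t\;\eta^2+\cos^2t\,|w_1|^2+\sin^2t\,|w_2|^2+|w_3|^2.
\]
This is the symmetric metric, evaluated along the planes $\langle e_2,\ \cos t\,e_4+\sin t\,e_3\rangle$ of $\mathbb C^4$. Conversely, for this metric $h$ is diagonal and $y^2=1$, so equality holds in \eqref{eq:periods}.
\end{proof}

\subsection{The classification}

We can now collect the results. Part (iii) below is the theorem of \cite{CMS}, which we recover along the way.

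\begin{theorem}\label{thm:su3}
A closed connected $8$-manifold with a non-trivial action of $\SU(3)$ admits an invariant harmonic structure if and only if it is equivariantly diffeomorphic to a Wolf space. Moreover:
\begin{enumerate}
\item[(i)] On $\HP$ every invariant harmonic structure is parallel.
\item[(ii)] On $\Gr$ there are families, of arbitrarily large dimension, of pairwise non-isometric invariant non-Einstein harmonic structures with positive Ricci curvature. However, every invariant harmonic structure cohomologous to a multiple of Wolf's form is parallel.
\item[(iii)] On $\Ex$ such families exist in the class of Wolf's form.
\end{enumerate}
\end{theorem}

\begin{proof}
In view of Proposition~\ref{prop:diag}, the first statement only requires us to exclude non-trivial deck transformations. These commute with $G$ and preserve $\Omega$. One that preserves an orbit $\CP$ fixes it pointwise, since $\U(2)$ is its own normaliser, and so is trivial. One that exchanges the singular orbits of $\Gr$ makes the periods equal, which Proposition~\ref{prop:gr} forbids.

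Part (i) is Proposition~\ref{prop:hp}, and the second assertion of (ii) follows from Proposition~\ref{prop:gr}.

For existence, recall that Wolf's structures on $\Gr$ and $\Ex$ are odd. The forms $z_1,z_2$ in \eqref{eq:s} have the same weight. So the tensors $\delta=dt\wedge\gamma$ and $B$ of Lemma~\ref{lem:boost} are $H$-invariant, and define $G$-invariant tensors on the principal set. In the proof of Theorem~\ref{thm:main}, take any $n$, let $h_a=t$, and let the $\chi_a$ be functions of $t$ with disjoint compact supports in the open interval. The $\zeta_a$ are then invariant, and so is $\Omega+\phi(\zeta(x))$ by Proposition~\ref{prop:chart}.

We no longer impose $\Gamma=0$. The limit \eqref{eq:lim2} still holds. It shows that for large $N$, and $x$ near $(1,\dots,1)$, the metrics are non-Einstein and pairwise non-isometric. They are close to Wolf's metric, so their Ricci curvature is positive. On $\Ex$ every harmonic $4$-form is a multiple of Wolf's form, so $\cK=0$ and the class is unchanged.
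\end{proof}

\section{Remaining questions}

Theorem~\ref{thm:su3} shows that $\Ex$ is the only closed manifold on which a non-parallel harmonic structure can be both $\SU(3)$-invariant and cohomologous to an invariant quaternion-K\"ahler form. On the other two Wolf spaces, the loss of $\SU(3)$-symmetry in Corollary~\ref{cor:wolf} is therefore unavoidable in the class of Wolf's form.

We have not decided whether, without any symmetry assumption, a closed manifold other than a Wolf space can carry a positive harmonic structure. Nor do we know whether the non-parallel structures of Corollary~\ref{cor:wolf} can be chosen with constant scalar curvature.

\end{document}
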